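\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\g}{\mathfrak g}
\nc{\gb}{\overline{\mathfrak g}}
\nc{\Gb}{\overline G}
\nc{\h}{\mathfrak h}
\nc{\n}{\mathfrak n}
\nc{\ab}{\mathfrak a}
\nc{\tf}{\mathfrak t}
\nc{\mf}{\mathfrak m}
\nc{\lf}{\mathfrak l}
\nc{\E}{\mathcal E}
\nc{\N}{\mathcal N}
\nc{\X}{\mathcal X}
\nc{\uu}{\mathbf u}
\nc{\pa}{\partial}
\nc{\db}{\bar\partial}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\ep}{\epsilon}
\nc{\Om}{\Omega}
\nc{\wt}{\widetilde}

\begin{document}

\title[Global equivalence for the mKdV hierarchies]{Global equivalence of two approaches to the mKdV hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Frenkel identified the Drinfeld-Sokolov and Feigin-Frenkel constructions of the mKdV hierarchies on the level of jets and vector fields. We find the necessary and sufficient condition for this identification to hold on a given convex domain of complex times, for every affine algebra and any finite set of flows. We deduce criteria for convergence and for trivial monodromy in terms of Borel transforms. We also prove that the only movable singularities in the space variable are poles, for all flows, including the degenerate ones.
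\end{abstract}

\maketitle

\section{Introduction.}

The mKdV hierarchy of an affine algebra $\g$ describes commuting deformations of the operator $\pa_z+p_{-1}+\uu(z)$. Here $\uu$ takes values in the Cartan subalgebra, and the flows are labeled by a basis $p_{-n}$, $n\in I$, of the negative part $\ab_-$ of the principal abelian subalgebra. We regard the times $t_n$, with $t_1=z$, as the coordinates of an element $q=\sum t_np_{-n}$ of $\ab_-$.

There are two ways to attach to $\uu$ a point of the homogeneous space $N_+/A_+$ of the prounipotent group of $\g$. Drinfeld and Sokolov \cite{DS} use a dressing operator $M$, which makes $\pa_z+p_{-1}+\uu$ abelian. Feigin and Frenkel \cite{FF} identify the jet of $\uu$ with a coset $K$, on which $\ab_-$ acts infinitesimally from the right. The main theorem of Enriquez and Frenkel \cite{EF} says that the two cosets are equal, and so are the two families of vector fields. It was extended to other Heisenberg subalgebras by Ben-Zvi and Frenkel \cite{BF}, and to a class of $\mathcal W$--algebras by Nakatsuka \cite{N}.

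These results are formal. They suggest that the dressing operator at time $q$ should be the $N_+$--factor of $Ke^q$. But $K$ is a series in $\la^{-1}$, usually divergent, and $e^q$ is an entire function of $\la$, so the product has no obvious meaning for $q\ne0$. Convergent $K$ are covered by the theory of Segal and Wilson \cite{SW}, but they give only a part of the holomorphic solutions.

The closest earlier results on divergent data are due to Domrin \cite{D1,D2}; see \cite{DSS} for applications. He considers $\mathfrak{gl}_N$ zero curvature equations in two variables, given by polynomials in $\la$ of degrees $1$ and $n\geq2$ whose leading coefficients have simple spectrum. He proves that the local holomorphic Cauchy problem is solvable exactly when the scattering data have Gevrey order $1/n$. The solutions are then meromorphic in $z\in\C$, with trivial monodromy. The correspondence between holomorphic germs and Gevrey order $1$ is found in these papers and in \cite{S}, Appendix A.

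Here we determine exactly when the equivalence of \cite{EF} holds for finite times. We allow every affine algebra, twisted or not, and any finite set of times containing $z$. The results are the following.

First, let $\Om$ be a convex domain of times. We prove that a formal solution is meromorphic on $\Om$ with trivial monodromy \emph{if and only if} $K$ is the asymptotic expansion of a smooth function $\wt K(\la)$ such that $\wt Ke^q$ stays holomorphic to infinite order at $\la=\infty$ for $q$ in any prescribed compact subset of $\Om$. The dressing operator is then obtained by an actual factorization of $\wt Ke^q$ (Theorem~\ref{main}).

Second, this gives explicit criteria. The solution converges in the times $t_n$, $n\in J$, if and only if the Borel transform of order $n$ of $Kp_{-n}K^{-1}$ converges for each $n\in J$. It is meromorphic on all of $\C^J$ with trivial monodromy if and only if these transforms are entire (Theorem~\ref{borel}).

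Third, $p_{-n}$ need not be regular; an example is $n=2$ for $\widehat{\mathfrak{sl}}_4$. For such flows Domrin's continuation theorem is false. We prove a statement which holds for all flows: the solution is meromorphic in $z$ on any Riemann surface on which the initial value is meromorphic with trivial monodromy (Theorem~\ref{fixed}).

We use the formal results of \cite{EF} as input. The factorization is performed by the $\db$--method, see \cite{ZM}. Describing Gevrey classes by $\db$--estimates is an idea of Dyn'kin \cite{Dy}. Integrating each root component of a linear system from its own endpoint is a classical device, see e.g.\ \cite{BC}. The main new step, in Sect.~4, is to do this on a complete graph in the space of times. The resulting problem is overdetermined, and it is the triviality of monodromy that makes it solvable.

Sect.~2 contains the formal theory and the statement of the main theorem. Its two directions are proved in Sects.~3 and 4. Sect.~5 treats Borel transforms, and Sect.~6 the singularities of solutions.

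\section{Cosets and wave functions.}

\subsection{Notation.}
We use the principal realization of the completed centerless affine algebra $\g$, see \cite{Kac}, Chs.~8 and 14. There is a finite-dimensional simple Lie algebra $\gb=\bigoplus_{j\in\Z/m}\gb_j$ with $\gb_0=\h$, and $\g$ consists of the series $\sum_{j\geq j_0}x_j\la^{-j}$, $x_j\in\gb_j$. We write $x_-$ for the part of $x$ polynomial in $\la$, and $x_+=x-x_-\in\n_+$. The set $I$ of positive exponents is counted with multiplicities.

We have $p_{-n}=a_n\la^n$. The element $a=a_1$ is regular semisimple in $\gb$, and its centralizer $\tf$ contains all $a_n$. By roots we always mean the roots of $\gb$ with respect to $\tf$. Fix root vectors $e_\al$ and let $\mf$ be their span. For $x\in\gb$ write
$$x=x_\tf+\sum_\al x_\al e_\al,\qquad \|x\|=\max\bigl(\|x_\tf\|,\max_\al|x_\al|\bigr),$$
with some fixed norm on $\tf$. An element $q\in\ab_-$ is a $\tf$--valued polynomial in $\la$, so $\al(q)$ is a scalar polynomial in $\la$, linear in $q$.

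We embed $\gb$ and its adjoint group $\Gb$ into $\E=\on{End}\gb$. Then $N_+=\exp\n_+$ lies in $\E[[\la^{-1}]]$, and $A_+$ is its intersection with $\exp(\la^{-1}\tf[[\la^{-1}]])$.

Since $a$ is regular, the map $(y,x)\mapsto e^yxe^{-y}$ is biholomorphic from a neighborhood of $(0,a)$ in $\mf\times\tf$ onto a neighborhood of $a$ in $\gb$. We take these so small that $x$ is regular, and denote by $Y$ the first component of the inverse map.

For a function $f$ of $\la$ and a formal Laurent series $\hat f$ in $\la^{-1}$, we write $f\sim\hat f$ if $\hat f$ is the asymptotic expansion of $f$ as $\la\to\infty$, uniformly in $\arg\la$. We call $f$ \emph{negligible} if $f\sim0$. Set $\db=\pa/\pa\bar\la$.

\subsection{The formal equivalence.}
Fix a finite-dimensional subspace $T\subset\ab_-$ containing $p_{-1}$. For $p\in T$ let $\pa_p$ be the derivative along $p$. The formal orbit $K(q)$, $q\in T$, of $K\in N_+$ is the power series in $q$ defined by
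\begin{equation}\label{orbit}
\pa_pK(q)=\bigl(K(q)pK(q)^{-1}\bigr)_+K(q),\qquad K(0)=K.
\end{equation}
Put $V_p=(K(q)pK(q)^{-1})_-$. We need the following facts from \cite{EF}, Lemmas 1, 2 and Theorems 1--4.

\begin{itemize}
\item $V_{p_{-1}}=p_{-1}+\uu(q)$, where $\uu(q)$ is a formal solution of the Drinfeld-Sokolov equations $[\pa_p+V_p,\pa_{p'}+V_{p'}]=0$.
\item Every formal solution arises in this way from a unique coset $KA_+$.
\item The coefficients of $K(q)pK(q)^{-1}$ are universal polynomials in $\uu(q)$ and its $z$--derivatives.
\end{itemize}

Let $d$ be the differential in $q$, and let $V$ be the one-form with components $V_p$. Formula \eqref{orbit} reads
\begin{equation}\label{dress}
K(q)^{-1}(d+V)K(q)=d+dq.
\end{equation}
Its $z$--component says that $K(q)$ is a dressing operator in the sense of \cite{DS}. The \emph{wave function} $\Phi(q)=K(q)e^{-q}K^{-1}$ satisfies
\begin{equation}\label{wave}
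(d+V)\Phi=0,\qquad\Phi(0)=1.
\end{equation}
Hence $\Phi^{\pm1}\in\E[\la][[q]]$, and $\Phi$ depends only on $\uu$.

Let $\N$ be the group $1+\la^{-1}\E[[\la^{-1}]][[q]]$.

\begin{lem}\label{unique}
If $\Psi\in\E[\la][[q]]$ and $\Psi Ke^q\in\N$, then $\Psi=\Phi$.
\end{lem}

\begin{proof}
The series $\Psi\Phi^{-1}=\Psi Ke^qK(q)^{-1}$ lies in $\N\cap\E[\la][[q]]=\{1\}$.
\end{proof}

\subsection{The global equivalence.}
A \emph{domain over} $T$ is a connected complex manifold $\X$ with a locally biholomorphic map to $T$ and a marked point $0$ over the origin. We say that $\uu$ is \emph{monodromy-free on} $\X$ if $\uu$ and $\Phi(\cdot,\la)$, for each $\la\in\C$, converge near $0$ and continue to meromorphic functions on $\X$.

For example, a holomorphic solution on a simply connected $\X$ is monodromy-free, because $d+V$ is flat. By \eqref{wave}, wherever $\uu$ is holomorphic, $\Phi$ is holomorphic in $(q,\la)$ and takes values in $\Gb$.

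Now we define the condition on the other side. Let $Q\subset T$ be a compact set containing $0$. A smooth map $\wt K:\C\to\Gb$ is a \emph{$Q$--realization} of $K$ if $\wt K\sim K$ and, with $\mu=\wt K^{-1}\db\wt K$, the function
\begin{equation}\label{adm}
(\wt Ke^q)^{-1}\,\db(\wt Ke^q)=\mu_\tf+\sum_\al e^{-\al(q)}\mu_\al e_\al
\end{equation}
is negligible uniformly in $q\in Q$.

\begin{rem}\label{torus}
If $K$ has a $Q$--realization, then so does $Ke^s$ for any $s\in\la^{-1}\tf[[\la^{-1}]]$. Indeed, by Borel's lemma there is a smooth $\tf$--valued $\tilde s\sim s$ with $\db\tilde s$ negligible. Replacing $\wt K$ by $\wt Ke^{\tilde s}$ multiplies each $\mu_\al$ by a bounded function and adds $\db\tilde s$ to $\mu_\tf$. In particular, the condition depends only on the coset $KA_+$.\qed
\end{rem}

We call a closed subset of a domain \emph{thin} if it is contained in a countable union of complex submanifolds of positive codimension.

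\begin{thm}\label{main}
Let $\Om\subset T$ be a convex domain containing $0$, and let $\uu$ be the formal solution attached to $K\in N_+$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\uu$ is monodromy-free on $\Om$.
\item[(ii)] There is a thin set $P\not\ni0$ such that $\uu$ and all $\Phi(\cdot,\la)$ converge and continue holomorphically to $\Om\setminus P$.
\item[(iii)] $K$ has a $Q$--realization for every compact $Q$ with $0\in Q\subset\Om$.
\end{enumerate}
In this case the coefficients of $K(q)$ are meromorphic on $\Om$, and $K(q)$ is a Drinfeld-Sokolov dressing operator of $\uu$. Moreover, let $\Om_1\ni0$ be a relatively compact subdomain of $\Om$ and $\wt K$ an $\overline\Om_1$--realization. Then for $q\in\Om_1$ outside a proper analytic subset,
\begin{equation}\label{fact}
\wt Ke^q=\Phi(q)^{-1}F(q),\qquad F(q)\sim K(q).
\end{equation}
\end{thm}

By Liouville's theorem, \eqref{fact} is the only factorization of $\wt Ke^q$ into an invertible entire function of $\la$ and a function tending to $1$. Thus the dressing operator at time $q$ is the $N_+$--factor of the right translate of $\wt K$ by $e^q$.

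The implication (i)$\Rightarrow$(ii) is clear: take for $P$ the polar set of $\uu$.

\begin{rem}
Convexity cannot be dropped. By \eqref{adm}, a $Q$--realization is also a realization for the convex hull of $Q$. So (iii) for $\Om$ implies (i) for the convex hull of $\Om$. If $\Om\subset\C p_{-1}$ is simply connected and not convex, take $z_0\notin\Om$ in its convex hull and $0\neq\xi\in\h$. Then $\uu=\sqrt{z-z_0}\,\xi$ satisfies (i) but not (iii).\qed
\end{rem}

\section{Factorization.}

\subsection{Two analytic facts.}
Consider the Cauchy transform
$$(\mathcal Cf)(\la)=\frac1\pi\int_\C\frac{f(\zeta)}{\la-\zeta}\,dA(\zeta)$$
on continuous functions with finite norm $\sup(1+|\la|)^3\|f(\la)\|$. The function $\mathcal Cf$ is the unique solution of $\db(\mathcal Cf)=f$ vanishing at $\infty$. The images of the unit ball are uniformly H\"older and uniformly $O(|\la|^{-1})$. Hence $\mathcal C$ is a compact operator into $C(\mathbb P^1)$. If $f$ is negligible, then
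\begin{equation}\label{moments}
\mathcal Cf\sim\sum_{k\geq1}\la^{-k}\,\frac1\pi\int_\C\zeta^{k-1}f(\zeta)\,dA(\zeta),
\end{equation}
since the remainder after $k$ terms is $\la^{-k}\mathcal C(\zeta^kf)$.

We also use the analytic Fredholm theorem, see \cite{ZKKP}. Let $C_x$ be a holomorphic family of compact operators on a Banach space, parametrized by a connected complex manifold. If $1-C_x$ is invertible at one point, then the points where it is not invertible form a proper analytic subset. Locally, $(1-C_x)^{-1}$ is a holomorphic operator function divided by a scalar holomorphic function.

\subsection{From cosets to solutions.}
The next proposition will be applied to three different functions $g$.

\begin{prop}\label{factor}
Let $\X$ be a domain over $T$, and let $g:\X\times\C\to\Gb$ be smooth, and holomorphic in the first variable. Suppose that
\begin{enumerate}
\item[(a)] $\nu=g^{-1}\db g$ is negligible, locally uniformly on $\X$;
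\item[(b)] each Taylor coefficient of $g$ at $0\in\X$ has an asymptotic expansion in $\la$, and the series formed by these expansions lies in $Ke^q\N$.
\end{enumerate}
Then $\uu$ is monodromy-free on $\X$. Outside a proper analytic subset not containing $0$, we have $\Phi g\sim1+\sum_{k\geq1}F_k\la^{-k}$ locally uniformly, with $F_k$ meromorphic on $\X$.
\end{prop}

\begin{proof}
For $x\in\X$ define an operator on $C(\mathbb P^1,\E)$ by $C_xF=\mathcal C(F\nu(x,\cdot))$. The function $\nu$ is holomorphic in $x$ for each $\la$, and locally bounded in the weighted norm by (a). So $C_x$ is a holomorphic family of compact operators.

By (b), $g(0,\la)\to1$ as $\la\to\infty$. If $F=C_0F$, then $\db F=F\nu(0,\cdot)$ and $F(\infty)=0$. Therefore $Fg(0,\cdot)^{-1}$ is entire and vanishes at $\infty$, and $F=0$. Hence $1-C_0$ is invertible.

Thus $F=(1-C_x)^{-1}1$ is meromorphic on $\X$ and holomorphic near $0$. It satisfies $\db F=F\nu$, so $\Psi=Fg^{-1}$ is entire in $\la$. By \eqref{moments}, $F$ has a locally uniform expansion $1+\sum F_k\la^{-k}$ with meromorphic coefficients. By Cauchy's formula this expansion may be differentiated in $x$ at $0$.

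Together with (b), this shows that each Taylor coefficient of $\Psi$ at $0$ is an entire function of $\la$ of polynomial growth, that is, a polynomial. Passing to expansions in $\Psi g=F$, we get $\Psi Ke^q\in\N$. By Lemma~\ref{unique}, the Taylor series of $\Psi$ is $\Phi$. Finally, $\uu=-(\pa_z\Phi)\Phi^{-1}|_{\la=0}$, so $\uu$ also converges and is meromorphic on $\X$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{main}: \emph{(iii)} implies \emph{(i)} and the last assertions.}
Apply Proposition~\ref{factor} to $\X=\Om_1$ and $g=\wt Ke^q$. The Taylor series of $1+\sum F_k\la^{-k}$ is $\Phi Ke^q=K(q)$, which gives \eqref{fact}. The relation $K(q)\in N_+$ and formula \eqref{dress} persist under continuation. It remains to exhaust $\Om$ by such domains $\Om_1$.\qed

\section{The analytic dressing operator.}

In this section we prove that (ii) implies (iii). Put $\Om^\circ=\Om\setminus P$, fix $Q$, and let $N$ be the largest degree in $\la$ of an element of $T$. All estimates refer to large $|\la|$.

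\subsection{A graph in the space of times.}
Let $v\in\Om^\circ$. The points $v'$ for which the segment $[v,v']$ meets $P$ lie in the image of $P\times\mathbb R$ under $(x,s)\mapsto v+s(x-v)$. This image has measure zero, because $P$ has real codimension at least $2$. In particular, $\Om^\circ$ is connected.

Choose finitely many points of $\Om$ whose convex hull contains $Q$ in its interior. Add the point $0$, and move the other points slightly, one at a time. We obtain a finite set $\mathcal V\ni0$ with the following properties:
\begin{itemize}
\item the union $X$ of all segments $[v,v']$, $v,v'\in\mathcal V$, lies in $\Om^\circ$;
\item for some $\ep>0$,
\end{itemize}
\begin{equation}\label{hull}
q+zp_{-1}\in\on{conv}\mathcal V\qquad\text{for all }q\in Q,\ |z|\leq\ep.
\end{equation}

\subsection{Truncated dressing.}
Write $K(q)=e^{y(q)}e^{s(q)}$, with $y\in\la^{-1}\mf[[\la^{-1}]]$ and $s\in\la^{-1}\tf[[\la^{-1}]]$. Then $y=Y(K(q)aK(q)^{-1})$ as formal series. So the coefficients of $y$ are differential polynomials in $\uu$, and they are holomorphic on $\Om^\circ$. By \eqref{dress} and analytic continuation,
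$$e^{-y}(d+V)e^y=d+dq+h,$$
where $h$ is a one-form on $\Om^\circ$ with values in $\la^{-1}\tf[[\la^{-1}]]$.

Denote by $f^{[k]}$ the partial sum of a series $f$ up to the term $\la^{-k}$, and put $M_k=\exp y^{[N+k]}$. This is a holomorphic function on $\Om^\circ\times(\mathbb P^1\setminus0)$. Since $V$ has degree at most $N$ in $\la$,
\begin{equation}\label{trunc}
M_k^{-1}(d+V)M_k=d+dq+h^{[k]}+O(|\la|^{-k-1})
\end{equation}
uniformly on $X$. For $k=0$ we write the right hand side as $d+dq+w$, where $w=O(|\la|^{-1})$.

Let $\mathcal S_\la$ be the space of functions $\ell=\on{Ad}(M_0^{-1}\Phi)x$, $x\in\gb$, on $\Om^\circ$. They are single-valued by (ii), and they satisfy
\begin{equation}\label{hor}
d\ell+[dq+w,\ell]=0.
\end{equation}
We have $\dim\mathcal S_\la=\dim\gb$. This is where trivial monodromy is used.

\subsection{A boundary value problem.}
For a root $\al$ and $v\in\mathcal V$ set
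$$\theta_{\al,v}(\la)=\overline{e^{-\al(v)}}\,\Bigl(\sum_{v'\in\mathcal V}|e^{-\al(v')}|^2\Bigr)^{-1/2}.$$
These functions are smooth, and $|\theta_{\al,v}|\leq1$. Logarithmic differentiation gives $\db\theta_{\al,v}=O(|\la|^{N-1})$. Define $B_\la:\mathcal S_\la\to\gb$ by
$$(B_\la\ell)_\tf=\ell_\tf(0),\qquad(B_\la\ell)_\al=\sum_{v\in\mathcal V}\theta_{\al,v}\,\ell_\al(v),$$
and let $\|\ell\|_X=\max_X\|\ell\|$.

\begin{lem}\label{apriori}
There is a constant $C$ such that for all large $|\la|$, all $\ell\in\mathcal S_\la$ and all $q\in X$,
\begin{align*}
\|\ell_\tf(q)-(B_\la\ell)_\tf\|&\leq C|\la|^{-1}\|\ell\|_X,\\
|\ell_\al(q)|&\leq|(B_\la\ell)_\al|+C|\la|^{-1}\|\ell\|_X.
\end{align*}
\end{lem}

\begin{proof}
The first inequality follows from $d\ell_\tf=-[w,\ell]_\tf$.

For the second, let $b\in\mathcal V$ be a vertex at which $\on{Re}\al$ is minimal. Let $q\in[v,v']$, where $\on{Re}\al(v)\leq\on{Re}\al(v')$. Along the path $b\to v\to q$ in $X$ the function $\on{Re}\al$ does not decrease. Integrating $d(e^{\al(q)}\ell_\al)=-e^{\al(q)}[w,\ell]_\al$ along this path, we obtain
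\begin{equation}\label{volt}
\ell_\al(q)=e^{\al(b)-\al(q)}\ell_\al(b)+O(|\la|^{-1}\|\ell\|_X).
\end{equation}
Substitute this into the definition of $(B_\la\ell)_\al$. The coefficient of $\ell_\al(b)$ has absolute value $|e^{\al(b)}|(\sum_v|e^{-\al(v)}|^2)^{1/2}\geq1$. Hence
$$|\ell_\al(b)|\leq|(B_\la\ell)_\al|+O(|\la|^{-1}\|\ell\|_X).$$
Now use \eqref{volt} again, together with $|e^{\al(b)-\al(q)}|\leq1$.
\end{proof}

For large $|\la|$ the lemma gives $\|\ell\|_X\leq2\|B_\la\ell\|$. So $B_\la$ is injective, and hence bijective. From now on let $\ell=B_\la^{-1}a$.

The function $\ell$ is smooth in $\la$, because the matrix of $B_\la$ is. Since $M_0^{-1}\Phi$ is holomorphic in $\la$, the derivative $\db\ell$ also belongs to $\mathcal S_\la$. Differentiating $B_\la\ell=a$, we find $B_\la(\db\ell)=O(|\la|^{N-1})$. Applying the lemma to $\ell$ and to $\db\ell$, we get
\begin{equation}\label{ell}
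\ell=a+O(|\la|^{-1}),\qquad\db\ell=O(|\la|^{N-1})\qquad\text{on }X.
\end{equation}

\subsection{Construction of the realization.}
By \eqref{ell}, near $X$ we can write $\ell=e^\eta xe^{-\eta}$, where $\eta=Y(\ell)$ and $x\in\tf$ is regular. We call $\wt M=M_0e^\eta$ the analytic dressing operator. It tends to $1$ as $\la\to\infty$, uniformly on $X$. Put $\omega=\wt M^{-1}\db\wt M$.

\begin{lem}\label{decay}
There is $c>0$ such that $e^{-\al(q)}\omega_\al(0,\la)=O(e^{-c|\la|})$ for all roots $\al$, uniformly in $q\in Q$.
\end{lem}

\begin{proof}
Write $\wt M^{-1}(d+V)\wt M=d+dq+\tilde h$. The conjugacy class of $\ell$ does not depend on $q$, and it meets $\tf$ in a finite set. Therefore $dx=0$, and \eqref{hor} becomes $[\tilde h,x]=0$. So $\tilde h$ takes values in $\tf$.

Next we estimate $\tilde h$. Let $\nabla=d+\on{ad}(dq)$ and $f=\exp\circ Y$. The map $f$ commutes with conjugation by elements of $\exp\tf$ close to $1$. Hence, on $X$,
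$$\nabla e^\eta=f'(\ell)\nabla\ell=-f'(\ell)[w,\ell]=O(|\la|^{-1}),$$
and $\tilde h=e^{-\eta}\nabla e^\eta+e^{-\eta}we^\eta=O(|\la|^{-1})$.

The operators $d+V$ and $\db$ commute. Conjugating them by $\wt M$, we obtain $d\omega+[dq+\tilde h,\omega]=\db\tilde h$. The right hand side lies in $\tf$, so
$$d\omega_\al+\al(dq+\tilde h)\,\omega_\al=0.$$
Integration along $[0,v]$ gives $\omega_\al(v,\la)=e^{-\al(v)}\omega_\al(0,\la)(1+o(1))$. On the other hand, $\omega=e^{-\eta}\db e^\eta=O(|\la|^{N-1})$ on $X$ by \eqref{ell}. Thus
$$|e^{-\al(v)}\omega_\al(0,\la)|\leq C|\la|^{N-1}$$
for all $v\in\mathcal V$, and consequently for all $v\in\on{conv}\mathcal V$. By \eqref{hull} we may take $v=q+zp_{-1}$, with $z$ chosen so that $\al(zp_{-1})=-\ep|\al(a)\la|$. Since $\al(a)\neq0$, the lemma follows.
\end{proof}

At $q=0$ factor $\wt M=e^{\tilde y}e^\sigma$, where $\tilde y(\la)\in\mf$ and $\sigma(\la)\in\tf$ are smooth and tend to $0$. Then $\tilde y=Y(\wt Mx\wt M^{-1})=Y(M_0\ell M_0^{-1})$ at $q=0$.

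\begin{lem}\label{asym}
$\tilde y\sim y(0)$.
\end{lem}

\begin{proof}
Fix $k$ and let $\ell^k=\on{Ad}(M_k^{-1}M_0)\ell$. Then $\ell^k=a+O(|\la|^{-1})$ on $X$, and by \eqref{trunc}
$$d\ell^k_\al+\al(dq+h^{[k]})\,\ell^k_\al=O(|\la|^{-k-1}).$$
Integrate from the vertex $b$ at which $\on{Re}\al$ is minimal to $0$. The function $\on{Re}\al$ increases along this segment, and $\on{Re}\al(b)\leq-\ep|\al(a)\la|$ by \eqref{hull}. Hence $\ell^k_\al(0)=O(|\la|^{-k-1})$ for all $\al$. So at $q=0$
$$M_0\ell M_0^{-1}=M_k\ell^k_\tf M_k^{-1}+O(|\la|^{-k-1}).$$
Applying $Y$, we get $\tilde y=y^{[N+k]}(0)+O(|\la|^{-k-1})$.
\end{proof}

\noindent\emph{End of the proof of Theorem~\ref{main}.}
Multiply $\tilde y$ by a cutoff function equal to $1$ near $\infty$, so that it becomes smooth on $\C$. Put $\mu=e^{-\tilde y}\db e^{\tilde y}$. For large $|\la|$ we have $\mu_\al=e^{\al(\sigma)}\omega_\al(0,\la)$, so the estimate of Lemma~\ref{decay} holds for $\mu_\al$.

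Further, $\mu=\db\tilde y+O(\|\tilde y\|\,\|\db\tilde y\|)$ and $\db\tilde y\in\mf$. Hence $\|\mu_\tf\|\leq\max_\al|\mu_\al|$ for large $|\la|$, and $\mu_\tf$ is negligible because $0\in Q$.

By Lemma~\ref{asym}, $e^{\tilde y}$ is thus a $Q$--realization of $e^{y(0)}$. By Remark~\ref{torus}, $K=e^{y(0)}e^{s(0)}$ has a $Q$--realization too.\qed

\section{Borel transforms.}

\subsection{The criteria.}
For a series $f=\sum_{k\geq0}f_k\la^{-k}$, its Borel transform of order $n$ is
$$\sum_{k\geq0}\frac{f_k}{\Gamma(1+k/n)}\,\zeta^k.$$
Let $\beta_n(f)\in[0,\infty]$ be the $n$th power of its radius of convergence. For $n\in I$ put
$$R_n=Ka_nK^{-1}=\la^{-n}Kp_{-n}K^{-1},\qquad\beta_n=\beta_n(R_n).$$
The coefficients of $R_n$ are polynomials in the initial jet of $\uu$. Let $\delta_n$ and $\Delta_n$ be the smallest and the largest of the non-zero numbers $|\al(a_n)|$.

\begin{thm}\label{borel}
Let $J\subset I$ be finite, with $1\in J$, and let $T$ be spanned by $p_{-n}$, $n\in J$.
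\begin{enumerate}
\item[(a)] The formal solution $\uu(q)$, $q\in T$, converges if and only if $\beta_n>0$ for all $n\in J$.
\item[(b)] It is monodromy-free on all of $T$ if and only if $\beta_n=\infty$ for all $n\in J$.
\item[(c)] For $J=\{1\}$, the radius $r$ of the largest disc $|z|<r$ on which $\uu$ is monodromy-free satisfies $\beta_1/\Delta_1\leq r\leq\beta_1/\delta_1$.
\end{enumerate}
\end{thm}

For $J=\{1,n\}$, part (a) decides the holomorphic Cauchy problem for the $n$th equation. If $a_n$ is regular, it is the counterpart of Domrin's criterion \cite{D1}. Note that in general the condition of order $n$ is imposed on $Kp_{-n}K^{-1}$, and not on $K$.

We need the following standard lemma (cf.\ \cite{Dy}), which we prove in order to have the exact constant.

\begin{lem}\label{gevrey}
$\beta_n(f)$ is the supremum of those $b>0$ for which there is a smooth $\tilde f\sim f$ on $\C$ with $\db\tilde f=O(e^{-b|\la|^n})$. It is $0$ if there are no such $b$.
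\end{lem}

\begin{proof}
By Stirling's formula, $\beta_n(f)$ is the supremum of those $b$ for which
\begin{equation}\label{coef}
\|f_k\|=O\bigl((k/enb)^{k/n}\bigr).
\end{equation}
Given $\tilde f$, we have $\tilde f=f_0+\mathcal C\db\tilde f$, so $f_k$ is given by \eqref{moments}. Since $|\zeta|^ke^{-b'|\zeta|^n}\leq(k/enb')^{k/n}$, estimate \eqref{coef} holds with any $b'<b$ in place of $b$.

Conversely, assume \eqref{coef}. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $x=nb|\la|^n$ and
$$\tilde f=f_0+\sum_{k\geq1}\chi(x-k)f_k\la^{-k}.$$
Only the terms with $k<x$ occur. They are $O((k/ex)^{k/n})$, and this bound decreases with $k$ for $k<x$. So the terms with $k\geq k_0$ add up to $O(|\la|^{n-k_0})$, and $\tilde f\sim f$. Only a term with $x-1<k<x$ contributes to $\db\tilde f$. Hence $\db\tilde f=O(|\la|^{n-1}e^{-b|\la|^n})$.
\end{proof}

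\subsection{Proof of Theorem~\ref{borel}.}
Suppose that $\uu$ is monodromy-free on a convex domain containing the disc $Q=\{tp_{-n}:|t|\leq\rho\}$. Theorem~\ref{main} provides a $Q$--realization $\wt K$. By \eqref{adm}, $\mu_\al=O(e^{-\rho|\al(a_n)||\la|^n})$. Now $\wt Ka_n\wt K^{-1}\sim R_n$, and
$$\db(\wt Ka_n\wt K^{-1})=\wt K[\mu,a_n]\wt K^{-1}$$
involves only the $\mu_\al$ with $\al(a_n)\neq0$. By Lemma~\ref{gevrey}, $\beta_n\geq\rho\delta_n$. A convergent solution is monodromy-free on a small ball. So we have proved the necessity in (a) and (b), and the upper bound in (c).

Conversely, let $0<b<\min_{n\in J}\beta_n$. Choose smooth $\gb$--valued functions $\wt R_n\sim R_n$ with $\db\wt R_n=O(e^{-b|\la|^n})$. Put
$$E_n=\exp(t_n\la^n\wt R_n),\qquad g=\prod_{n\in J}E_n,$$
where the exponents $n$ do not increase from left to right. The expansions of the Taylor coefficients of $g$ form the series $Ke^qK^{-1}$. So condition (b) of Proposition~\ref{factor} holds.

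The function $g^{-1}\db g$ is the sum of the terms
$$E_n^{-1}\db E_n=t_n\la^n\int_0^1\exp(-st_n\la^n\on{ad}\wt R_n)\,\db\wt R_n\,ds,$$
each conjugated by the factors $E_j$ standing to the right of $E_n$. For these factors $j\leq n$. The operator norm of $\on{ad}\wt R_j$ tends to $\Delta_j$. Therefore the $n$th term is bounded by
$$\exp\Bigl(|\la|^n\bigl(\textstyle\sum_{j\in J}\Delta_j|t_j|-b+o(1)\bigr)\Bigr),$$
locally uniformly in the times. By Proposition~\ref{factor}, $\uu$ is monodromy-free on the domain $\sum\Delta_j|t_j|<b$. This proves the remaining assertions.\qed

\begin{rem}
For $A_1^{(1)}$, $A_2^{(1)}$ and $A_2^{(2)}$ all numbers $|\al(a)|$ are equal, so (c) is an exact formula for $r$. In general we obtain $r$ from $\beta_1$ only up to the factor $\Delta_1/\delta_1$. The exact condition is that of Theorem~\ref{main}.\qed
\end{rem}

\section{Singularities of solutions.}

\subsection{Only poles can move.}
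Let $T=\C p_{-1}\oplus T'$, where $T'$ lies in the span of the $p_{-n}$ with $n>1$. We write $\uu(z,q)$, $q\in T'$. In the next theorem the space variable ranges over an arbitrary Riemann surface spread over $\C$.

\begin{thm}\label{fixed}
Let $D\subset\C$ be a disc centered at $0$, and $\Om'\subset T'$ a convex domain containing $0$. Let $\uu$ be a solution which is holomorphic, or just monodromy-free, on $D\times\Om'$. If $\uu(z,0)$ is monodromy-free on a domain $\Sigma$ over $\C$, then $\uu$ is monodromy-free, and in particular meromorphic, on $\Sigma\times\Om'$.
\end{thm}

Suppose that $\uu$ is holomorphic on $D\times\Om'$, and that $\uu(z,0)$ continues analytically along some path. The theorem shows that $\uu(z,q)$ continues meromorphically along the same path for all $q\in\Om'$. Since any point of $\Om'$ may serve as the origin, the surfaces on which $\uu(\cdot,q)$ is monodromy-free do not depend on $q$.

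\begin{proof}
Let $\Om''\ni0$ be a relatively compact subdomain of $\Om'$, and let $Q\subset\Om'$ be a compact neighborhood of its closure. Theorem~\ref{main} provides a $Q$--realization $\wt K$.

Suppose that a root $\al$ does not vanish on $T'$. Choose $p\in T'$ with $\al(p)\neq0$. The polynomial $\al(p)$ has degree at least $2$. In \eqref{adm} replace $q$ by $q+tp$, where $|t|$ is small and fixed and $t\al(p)$ is real and negative. We obtain, for some $c>0$,
\begin{equation}\label{gauss}
e^{-\al(q)}\mu_\al=O(e^{-c|\la|^2})\qquad\text{uniformly in }q\in\Om''.
\end{equation}

Put $E=\wt Ke^q\wt K^{-1}$. Then
$$E^{-1}\db E=\wt K\Bigl(\sum_\al(e^{-\al(q)}-1)\mu_\al e_\al\Bigr)\wt K^{-1}.$$
The component $\mu_\tf$ and the roots vanishing on $T'$ have dropped out. Hence $E^{-1}\db E=O(e^{-c|\la|^2})$ on $\Om''$.

Let $\Sigma^\circ\subset\Sigma$ be the complement of the poles of $\uu(z,0)$, and let $\Phi_0(z,\la)$ be the wave function at $q=0$. By \eqref{wave} and Gronwall's inequality, $\Phi_0^{\pm1}=O(e^{C|\la|})$ locally uniformly on $\Sigma^\circ$. Consider
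$$g(z,q,\la)=E(q,\la)\,\Phi_0(z,\la)^{-1}$$
on $\Sigma^\circ\times\Om''$. The function $g^{-1}\db g=\Phi_0(E^{-1}\db E)\Phi_0^{-1}$ is locally uniformly negligible. The expansions of the Taylor coefficients of $g$ form the series
$$Ke^qK^{-1}\cdot Ke^{zp_{-1}}K(zp_{-1})^{-1}\in Ke^{q+zp_{-1}}\N.$$
By Proposition~\ref{factor}, $\uu$ is monodromy-free on $\Sigma^\circ\times\Om''$, and hence on $\Sigma^\circ\times\Om'$.

It remains to consider a pole $z_0\in\Sigma$. Let $D_0\subset\Sigma$ be a small disc around $z_0$ containing no other poles. On the convex domain $D_0\times\Om'$ the functions $\uu$ and $\Phi$ are holomorphic outside a thin set, namely the union of $\{z_0\}\times\Om'$ and the polar set of $\uu$. They satisfy the hierarchy and the equation $(d+V)\Phi=0$. Move the origin to a point $x_1$ outside this set, which replaces $\Phi$ by $\Phi\,\Phi(x_1)^{-1}$. The implication (ii)$\Rightarrow$(i) of Theorem~\ref{main} shows that $\uu$ and $\Phi$ are meromorphic on $D_0\times\Om'$.
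\end{proof}

\subsection{Regular and degenerate flows.}
If no root vanishes on $T'$, then \eqref{gauss} holds for all $\al$. So condition (iii) holds for $\C\times\Om'$, and one can always take $\Sigma=\C$. This is the behavior discovered by Domrin \cite{D1}. In all other cases the fixed singularities are arbitrary, so the surface $\Sigma$ in Theorem~\ref{fixed} is needed.

\begin{prop}
Suppose that some root vanishes on $T'$. Then there is $0\neq\xi\in\h$ such that $\uu(z,q)=f(z)\xi$ is a solution for every holomorphic function $f$.
\end{prop}

\begin{proof}
Let $\lf\subset\gb$ be the centralizer of all coefficients of the elements of $T'$. It is a graded subalgebra containing $\tf$, and $\lf\cap\mf\neq0$ by assumption. The operator $\on{ad}a$ has degree $-1$ and is invertible on the graded space $\lf\cap\mf$. Hence this space contains a non-zero element $\xi$ of degree $0$.

For $\uu=f(z)\xi$ the operator $\pa_z+p_{-1}+\uu$ has coefficients in $\lf$. The recursion of \cite{DS} for the dressing operator $M$ uses only brackets, derivatives, the projections to $\tf$ and $\mf$, and the inverse of $\on{ad}a$ on $\mf$. So $\log M$ can be chosen with coefficients in $\lf$. For $p\in T'$ we get $V_p=(MpM^{-1})_-=p$, and $\pa_p\uu=[\pa_z+p_{-1}+\uu,p]=0$.
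\end{proof}

\begin{rem}
For $\widehat{\mathfrak{sl}}_4$ the matrix $a$ has eigenvalues $\pm1,\pm i$, and $a_2=a^2$ is not regular. Thus the equality $\on{Ker}(\on{ad}p_{-n})=\ab$, quoted in \cite{EF}, Proposition 5, does not hold for all $n\in I$. The results of \cite{EF} used above require it only for $n=1$.\qed
\end{rem}

\subsection{Example of $\widehat{\mathfrak{sl}}_2$.}
Let
$$a=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\uu=\frac c{z-z_0}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad z_0\neq0.$$
Here $\delta_1=\Delta_1=2$. Solving $[\pa_z+p_{-1}+\uu,R_1]=0$, we find that the upper left entry of $R_1$ is $\sum_{j\geq0}b_j(\la(z-z_0))^{-2j-1}$, where
$$b_0=c,\qquad b_j=\frac{2j-1}{2j}\,(j^2-c^2)\,b_{j-1}.$$
The coefficients of the other entries are multiples of $b_j$ by rational functions of $j$.

If $c\notin\Z$, then $|b_j|$ equals $4^{-j}(2j+1)!$ up to a factor of subexponential size. So $\beta_1=2|z_0|$, and Theorem~\ref{borel} gives $r=|z_0|$. If $c\in\Z$, the series terminates and $r=\infty$. Thus the growth of the coefficients at $z=0$ detects the pole at $z_0$ exactly when this pole has non-trivial monodromy.

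\begin{thebibliography}{ZKKP}

\bibitem[BC]{BC} R. Beals, R. Coifman, \emph{Scattering and inverse scattering for first order systems}, Comm. Pure Appl. Math. \textbf{37} (1984), 39--90.

\bibitem[BF]{BF} D. Ben-Zvi, E. Frenkel, \emph{Spectral curves, opers and integrable systems}, Publ. Math. IH\'ES \textbf{94} (2001), 87--159.

\bibitem[D1]{D1} A. V. Domrin, \emph{Meromorphic extension of solutions of soliton equations}, Izv. Math. \textbf{74} (2010), 461--480.

\bibitem[D2]{D2} A. V. Domrin, \emph{Local inverse scattering}, in: Geometric Methods in Physics, XXXIV Workshop, Birkh\"auser, 2016.

\bibitem[DSS]{DSS} A. V. Domrin, M. A. Shumkin, B. I. Suleimanov, \emph{Meromorphy of solutions for a wide class of ordinary differential equations of Painlev\'e type}, arXiv:2110.09858.

\bibitem[DS]{DS} V. G. Drinfeld, V. V. Sokolov, \emph{Lie algebras and equations of Korteweg-de Vries type}, J. Soviet Math. \textbf{30} (1985), 1975--2036.

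\bibitem[Dy]{Dy} E. M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993), 45--70.

\bibitem[EF]{EF} B. Enriquez, E. Frenkel, \emph{Equivalence of two approaches to the mKdV hierarchies}, arXiv preprint, June 1996.

\bibitem[FF]{FF} B. Feigin, E. Frenkel, \emph{Kac-Moody groups and integrability of soliton equations}, Invent. Math. \textbf{120} (1995), 379--408.

\bibitem[K]{Kac} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[N]{N} S. Nakatsuka, \emph{A geometric construction of integrable Hamiltonian hierarchies associated with the classical affine $\mathcal W$--algebras}, arXiv:2006.00302.

\bibitem[S]{S} M. U. Schmidt, \emph{Integrable systems and Riemann surfaces of infinite genus}, arXiv:solv-int/9412006.

\bibitem[SW]{SW} G. Segal, G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

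\bibitem[ZKKP]{ZKKP} M. G. Zaidenberg, S. G. Krein, P. A. Kuchment, A. A. Pankov, \emph{Banach bundles and linear operators}, Russian Math. Surveys \textbf{30}:5 (1975), 115--175.

\bibitem[ZM]{ZM} V. E. Zakharov, S. V. Manakov, \emph{Construction of higher-dimensional nonlinear integrable systems and of their solutions}, Funct. Anal. Appl. \textbf{19} (1985), 89--101.

\end{thebibliography}

\end{document}
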